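\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Tight and nearly tight bounds for online coloring of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider online coloring of $n$ axis-parallel boxes in $\mathbb{R}^d$. The best deterministic competitive ratio is known to be $3$ for intervals and $\Theta(\log n)$ for squares. The arguments behind these bounds fail when boxes may cross, and no polylogarithmic upper bound seems to have been known even for rectangles.

We show that the ratio is polylogarithmic in every fixed dimension, with an exponent that must grow with the dimension. We give a deterministic $O(\log^d n)$-competitive algorithm. If boxes may also depart, we prove a matching lower bound for randomized algorithms, so the ratio is $\Theta(\log^d n)$. Without departures, we prove a lower bound of $\Omega((\log n/\log\log n)^{d-1})$. This is tight up to a power of $\log\log n$ for boxes that arrive sorted by one coordinate, and for arbitrary orders it places the exponent between $d-1$ and $d$. Finally, we show that the ratio for unit cubes is $2^{\Theta(d)}$.
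\end{abstract}

\section{Introduction}

We study the problem of coloring boxes online. A box in dimension $d$ is a product $B=B_1\times\cdots\times B_d$ of non-empty intervals of the form $[a,b)$, called its sides. Boxes arrive one at a time, together with their coordinates. Each box must receive a color before the next one arrives, and this color is never changed. Intersecting boxes must have different colors, and the cost is the number of colors used. We call this the \emph{basic model}.

We also consider two variants. In the \emph{sorted model}, the boxes arrive in non-decreasing order of the left endpoints of their last sides. This is the natural order when the last coordinate represents time. In the \emph{dynamic model}, a box may depart without advance notice, and two intersecting boxes need different colors only if they are present at the same time. In every model, two boxes that need different colors are said to \emph{conflict}.

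For an input $I$, let $A(I)$ be the cost of an algorithm $A$, and let $\OPT(I)$ be the smallest cost of a coloring chosen with full knowledge of $I$. Let $\omega(I)$ be the largest number of pairwise intersecting boxes that are present together, so that $\omega(I)\le \OPT(I)$. A possibly randomized algorithm $A$ is \emph{$R(n)$-competitive} if there is a constant $\beta$ such that
\[
\Ex[A(I)]\le R(n)\cdot \OPT(I)+\beta
\]
for every $n$ and every input $I$ with at most $n$ arrivals. Our upper bounds are deterministic and have $\beta=0$. Our lower bounds hold for randomized algorithms against an oblivious adversary, and in the asymptotic sense, that is, for every $\beta$. Logarithms are in base $2$, and constants hidden in bounds that involve $n$ may depend on $d$.

In this work, we find the order of growth of the best competitive ratio in the dynamic model, and we find it up to a power of $\log\log n$ in the sorted model. In Section~\ref{sec:upper} we present an algorithm that uses $O(\omega(I)\log^d n)$ colors in the basic and dynamic models, and a version of it that uses $O(\omega(I)\log^{d-1}n)$ colors in the sorted model. In Section~\ref{sec:dynamic} we prove a lower bound of $\Omega(\log^d n)$ for the dynamic model. In Section~\ref{sec:basic} we prove a lower bound of $\Omega((\log n/\log\log n)^{d-1})$ for the sorted model, and hence for the basic model. In particular, the logarithmic ratio known for squares does not extend to boxes in any dimension $d\ge3$. Last, in Section~\ref{sec:cubes} we prove a lower bound of $2^{\Omega(d)}$ for unit cubes in the basic model.

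We do not close the gap in the basic model, where our bounds differ by a factor of $\log n\cdot(\log\log n)^{d-1}$. For $d=2$, the known deterministic lower bound of $\Omega(\log n)$ \cite{EF} is slightly stronger than ours, so for rectangles in this model our contribution is the upper bound of $O(\log^2 n)$.

We now turn to earlier work. Kierstead and Trotter \cite{KT} showed that $3\omega-2$ colors are necessary and sufficient for deterministic online coloring of intervals. The work closest to ours is that of Erlebach and Fiala \cite{EF}. They proved that First-Fit is $O(\log n)$-competitive for squares and for disks, and that no deterministic algorithm has a smaller order of growth, even if it sees the objects. Albers and Schraink \cite{AS} proved logarithmic lower bounds for randomized algorithms on several graph classes, including disk graphs given without a representation. De, Khurana, and Singh \cite{DKS} considered fat objects in $\mathbb{R}^d$, and showed that First-Fit is $2^d$-competitive for axis-parallel unit cubes. We are not aware of an earlier exponential lower bound for that case. For general graphs the ratio is $\Omega(n/\log^2 n)$ \cite{HS}.

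The logarithmic upper bounds for squares and disks rely on the fact that their intersection graphs are $O(\omega)$-degenerate, together with Irani's analysis of First-Fit \cite{Irani}. Rectangles do not have this property, since they can cross and form large complete bipartite graphs. Another standard approach is to classify objects by size \cite{EF,DKS}. It gives bounds in terms of the ratio between the largest and smallest sizes, which cannot be bounded as a function of $n$. Our algorithm replaces the length of a side by the number of earlier sides that it contains.

The one-dimensional case of the dynamic model was studied as wavelength allocation. Gerstel, Sasaki, Kutten, and Ramaswami \cite{GSKR} showed that the number of colors needed on a ring with $N$ nodes is $\Theta(\log N)$ times the load. Our lower bounds use an idea that goes back to Robson's work on dynamic storage allocation \cite{Robson}: a sparse set of surviving requests can block much larger later requests. Randomized algorithms for storage allocation were treated by Luby, Naor, and Orda \cite{LNO}, and Kalyanasundaram and Pruhs \cite{KP} showed that announcing the durations of requests helps little. In several dimensions, the difficulty is to obtain one blocking phase for each of $\Theta(\log^d n)$ shapes, while the optimal cost stays within a constant factor of the cost of one phase. We do this with a hierarchy of random lifetimes. To remove departures, we hide the lifetimes in additional coordinates, using the adaptive constructions developed for bin packing by Balogh, B\'ek\'esi, D\'osa, Epstein, and Levin \cite{BBDEL} (see also \cite{BEL}).

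Offline coloring of boxes has a long history as well. Rectangles can be colored with $O(\omega^2)$ colors \cite{AG}, and in fact with $O(\omega\log\omega)$ colors \cite{CW}. For $d\ge3$, no function of $\omega$ suffices \cite{Burling}; see \cite{KW} for a connection between this fact and online coloring. Tomon \cite{Tomon} used grids of many different shapes to construct families with $\OPT/\omega=\Omega((\log n/\log\log n)^{d-2})$, and the grids in Section~\ref{sec:basic} are similar to his. Such families do not by themselves give lower bounds on the competitive ratio, since they are expensive for the offline solution too.

\section{Preliminaries: random lifetimes and adaptive constructions}\label{sec:prelim}

All our lower bounds are obtained from one random sequence of abstract items. We define and analyze it here, and then describe the tools used to turn items into boxes.

\paragraph{Phases and cells.}
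There are $G\ge2$ phases, numbered $0,\ldots,G-1$. We fix an integer $M$, and for every phase $t$ a set $F_t\subseteq\{1,\ldots,M\}$ of \emph{free positions}. A \emph{cell of phase $t$} is a subset of $\{0,1\}^M$ obtained by fixing all bits outside $F_t$. The cells of one phase partition $\{0,1\}^M$. A cell of phase $t$ meets exactly
\[
\mu(s,t)=2^{|F_t\setminus F_s|}
\]
cells of phase $s$, and these split it into parts of equal size. In phase $t$, we present $W$ items for every cell of the phase, one by one, in a fixed order.

\paragraph{Lifetimes.}
We fix integers $1=b_0<b_1<\cdots<b_h=G$, each dividing the next, and integers $1=q_0\le q_1\le\cdots\le q_h$. An \emph{$\ell$-block} is a set of phases of the form $\{jb_\ell,\ldots,(j+1)b_\ell-1\}$. For $s<t$, let $\ell(s,t)\ge1$ be the smallest $\ell$ such that $s$ and $t$ are in the same $\ell$-block.

Every item independently receives a random \emph{level} in $\{0,\ldots,h\}$, which is at least $\ell$ with probability $1/q_\ell$. An item of phase $s$ and level $\ell$ is \emph{alive} from its arrival until the end of the $\ell$-block that contains $s$. Thus, it is alive in a phase $t>s$ with probability $1/q_{\ell(s,t)}$. Two items conflict if their cells intersect and the earlier item is alive in the phase of the later one.

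A \emph{realization} assigns an input to every outcome of the levels, with one box for each item, such that two properties hold. First, two boxes conflict if and only if their items conflict. Second, the input up to and including the arrival of an item depends only on the levels of the earlier items.

The parameters will always satisfy the following conditions:
\begin{align}
&\sum_{\ell=1}^{h} b_\ell/q_\ell\le 1/4, \label{c1}\\
&\mu(s,t)\ge q_{\ell(s,t)}^{\,3}\qquad\text{for all } s<t, \label{c2}\\
&W\ge 3q_h(M+1+3\ln G). \label{c3}
\end{align}
In the next lemmas, $I$ is the random input of a realization with such parameters. We start with the offline cost.

\begin{lemma}\label{lem:opt}
We have $\Ex[\OPT(I)]\le 2W$.
\end{lemma}
\begin{proof}
Call an outcome \emph{regular} if, for every phase, every cell of that phase, and every $\ell\ge1$, at most $2W/q_\ell$ of the items presented for the cell have level at least $\ell$. The number of these items is binomial with mean $W/q_\ell$. By the Chernoff bound, it exceeds twice its mean with probability at most $e^{-W/(3q_\ell)}$. There are at most $G2^Mh\le G^22^M$ choices of a phase, a cell, and a level. By \eqref{c3}, the outcome is irregular with probability at most
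\[
G^22^Me^{-W/(3q_h)}\le G^22^Me^{-M-1}G^{-3}\le \frac1{2G}.
\]
Giving each phase its own $W$ colors is always feasible. Hence, irregular outcomes contribute at most $W/2$ to the expectation.

For a regular outcome, create a separate palette for each pair $(\ell,j)$ with $0\le\ell\le h$ and $0\le j<b_\ell$. It has $W$ colors if $\ell=0$, and $\lfloor 2W/q_\ell\rfloor$ colors otherwise. For each cell of phase $t$, give its items of level exactly $\ell$ distinct colors from the palette $(\ell,\,t\bmod b_\ell)$.

Consider two items of the same color, and let $\ell$ be their common level. If they belong to one phase, their cells are disjoint. Otherwise, their phases are distinct and congruent modulo $b_\ell$, so they lie in different $\ell$-blocks, and the earlier item is not alive in the phase of the later one. The coloring is therefore feasible. By \eqref{c1}, it uses at most $W+2W\sum_{\ell\ge1}b_\ell/q_\ell\le 3W/2$ colors.
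\end{proof}

Next, fix an online algorithm $A$ and fix its random bits. The color of every item is then a function of the levels of the earlier items. We show that $A$ can rarely use the same color on intersecting cells.

\begin{lemma}\label{lem:pairs}
Let $s<t$, and let $Q$ be a cell of phase $t$. Write $q=q_{\ell(s,t)}$ and $\mu=\mu(s,t)$. Let $U$ be the set of the $\mu W$ items of phase $s$ whose cells meet $Q$. Let $Y$ be the number of pairs $(x,y)$ of items of the same color, where $x\in U$ and $y$ is presented for $Q$ in phase $t$. Then $\Ex[Y]\le 2\mu W/q$.
\end{lemma}
\begin{proof}
Call an item of $U$ \emph{expired} if it is not alive in phase $t$. For a color $c$, let $k_c$ be the number of items of $U$ with color $c$. Let $E_{c,0}$ be the event that $k_c\ge1$. For $j\ge1$, let $E_{c,j}$ be the event that $k_c\ge j$ and the first $j$ items of $U$ with color $c$ are all expired.

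Fix $c$ and $j\ge1$. For $x\in U$, let $H_x$ be the event that $x$ is the $j$th item of $U$ with color $c$, and the $j-1$ earlier such items are expired. This event depends only on the levels of items that precede $x$. Conditioned on it, $x$ is expired with probability $1-1/q$. The events $H_x$ are pairwise disjoint, and each implies $E_{c,j-1}$. Moreover, $E_{c,j}$ occurs exactly when there is an expired $x$ for which $H_x$ occurs. Therefore, $\Pr[E_{c,j}]\le(1-1/q)\Pr[E_{c,j-1}]$, and by induction,
\[
\Pr[E_{c,j}]\le(1-1/q)^j\,\Pr[k_c\ge1].
\]

The $W$ items of $Q$ have distinct colors, and $Y$ is the sum of $k_c$ over these colors. If $c$ is one of them, then all items of $U$ with color $c$ are expired, so $E_{c,j}$ occurs for all $1\le j\le k_c$. It follows that
\[
Y\le q^2W+\sum_c\sum_{j>q^2}\mathbf 1[E_{c,j}],
\]
where $c$ now ranges over all colors. We have $\sum_c\Pr[k_c\ge1]\le|U|=\mu W$, and
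\[
\sum_{j>q^2}(1-1/q)^j\le qe^{-q}\le 1/q .
\]
Thus, $\Ex[Y]\le q^2W+\mu W/q$. Finally, $q^2\le\mu/q$ by \eqref{c2}.
\end{proof}

\begin{lemma}\label{lem:alg}
We have $\Ex[A(I)]\ge GW/2$.
\end{lemma}
\begin{proof}
Choose $z\in\{0,1\}^M$ uniformly at random, independently of the levels, and consider the $GW$ items whose cells contain $z$. The number of distinct colors among them is at least $GW$ minus the number of equally colored pairs among them. Such a pair cannot come from a single phase.

Fix $s<t$, and condition on the cell $Q$ of phase $t$ that contains $z$. Every cell of phase $s$ that meets $Q$ contains $z$ with probability $1/\mu(s,t)$. By Lemma~\ref{lem:pairs}, the expected number of equally colored pairs at $z$ from phases $s$ and $t$ is at most $2W/q_{\ell(s,t)}$. For given $t$ and $\ell$, fewer than $b_\ell$ phases $s<t$ have $\ell(s,t)=\ell$. By \eqref{c1}, the expected total number of equally colored pairs at $z$ is at most
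\[
G\cdot 2W\sum_{\ell=1}^h \frac{b_\ell}{q_\ell}\le \frac{GW}2 .\qedhere
\]
\end{proof}

Lemma~\ref{lem:alg} holds for every choice of the random bits, so it also holds on average over them. Together with Lemma~\ref{lem:opt}, it gives the statement that we will apply.

\begin{lemma}\label{lem:main}
Consider a realization whose parameters satisfy \eqref{c1}, \eqref{c2}, and \eqref{c3}. Suppose that a randomized online algorithm has expected cost at most $R\cdot\OPT(I)+\beta$ on every input $I$ of the realization, where $R\ge0$ and $\beta\le W$. Then $R\ge(G-2)/4$.
\end{lemma}
\begin{proof}
Taking expectations over the levels yields $GW/2\le 2RW+W$.
\end{proof}

\paragraph{Grid cells.}
Suppose that $M=Dm$. We identify $\{0,1\}^M$ with $\{0,\ldots,2^m-1\}^D$ by writing each coordinate in binary. We say that phase $t$ has \emph{shape} $a(t)\in\{0,\ldots,m\}^D$ if $F_t$ consists of the $a_i(t)$ least significant bits of coordinate $i$, for every $i$. A cell of phase $t$ is then the set of integer points of a box
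\[
\prod_{i=1}^D\big[\,k_i2^{a_i(t)},\,(k_i+1)2^{a_i(t)}\big),
\]
where the $k_i$ are integers. We call this its \emph{grid box}. Two cells intersect if and only if their grid boxes do. Furthermore,
\begin{equation}\label{eq:shape}
\mu(s,t)\ge 2^{\,a_i(t)-a_i(s)}\qquad\text{for every } i .
\end{equation}

\paragraph{Adaptive constructions.}
We use the following form of the method of \cite{BBDEL}. A \emph{generator} maintains an open interval, which is initially $(0,1)$. The \emph{value} of the next item is the midpoint $e$ of the current interval. After the item is colored, the generator either \emph{moves down}, keeping the lower half of the interval, or \emph{moves up}, keeping the upper half. The lower endpoint of the interval never decreases. If the generator moves down, all later values and all later lower endpoints are smaller than $e$. If it moves up, all later values are larger than $e$, and all later lower endpoints are at least $e$.

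In \cite{BBDEL}, the move is determined by the action of the algorithm. Here it will be determined by the level of the item, so the adversary is oblivious. The value of an item then depends only on the levels of earlier items, as a realization requires.

We remark that all our results hold for closed boxes too. The proofs of Section~\ref{sec:upper} apply without change. Each lower bound construction uses a finite set of endpoints, so we can shorten all sides by the same sufficiently small amount and close them, without affecting any intersection.

\section{The upper bound for all values of $\boldsymbol d$}\label{sec:upper}

The algorithm of this section works in the dynamic model, and therefore in the other two models as well. It does not need to know $n$ or $\omega(I)$.

\paragraph{The algorithm.}
When a box $B$ arrives, let $N_i(B)$ be the number of boxes $B'$ that have arrived so far and satisfy $B'_i\subseteq B_i$. This count includes $B$ itself and boxes that have departed. The \emph{rank} of $B$ in coordinate $i$ is
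\[
\rho_i(B)=\lfloor\log N_i(B)\rfloor\in\{0,\ldots,\lfloor\log n\rfloor\},
\]
and the \emph{class} of $B$ is the vector $(\rho_1(B),\ldots,\rho_d(B))$. Ranks are computed on arrival and are never updated. Every class has its own ordered palette. The box $B$ receives the first color of the palette of its class that is not used by a present box intersecting $B$.

Boxes of one class may have very different side lengths. Nevertheless, the earlier neighbors of a box within its class have a simple structure.

\begin{lemma}\label{lem:three}
Fix a box $B$ and a coordinate $i$. Consider the boxes $B'$ that arrived before $B$ and satisfy $\rho_i(B')=\rho_i(B)$ and $B'_i\cap B_i\ne\emptyset$. They can be split into three parts, such that within each part, the $i$th sides pairwise intersect.
\end{lemma}
\begin{proof}
The first part consists of the boxes whose $i$th side contains a point to the left of $B_i$. Given two such sides, choose such a point in each. Both sides also meet $B_i$, so both contain the larger of the two points. The second part consists of the remaining boxes whose $i$th side contains a point to the right of $B_i$, and the argument for it is symmetric.

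Every other box $B'$ satisfies $B'_i\subseteq B_i$, and these boxes form the third part. Let $\rho=\rho_i(B)$, and suppose that this part contains boxes $B'$ and $B''$ with $B'_i\cap B''_i=\emptyset$. At least $2^\rho$ boxes that arrived before $B$ have their $i$th side inside $B'_i$, and at least $2^\rho$ have it inside $B''_i$. These two sets of boxes are disjoint, and all their members are counted in $N_i(B)$. Hence, $N_i(B)\ge2^{\rho+1}$, which contradicts the definition of $\rho$.
\end{proof}

\begin{lemma}\label{lem:class}
The algorithm uses at most $3^d\omega(I)$ colors of each palette.
\end{lemma}
\begin{proof}
When $B$ arrives, consider the other present boxes of its class that intersect it. Applying Lemma~\ref{lem:three} in every coordinate splits them into at most $3^d$ parts. Two boxes of one part have intersecting sides in all coordinates, so they intersect. Each part together with $B$ is therefore a set of pairwise intersecting present boxes, and so each part has at most $\omega(I)-1$ members. Thus, one of the first $3^d(\omega(I)-1)+1$ colors of the palette is available for $B$.
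\end{proof}

\paragraph{Sorted inputs.}
In the sorted model, we omit $\rho_d$ from the class. Every earlier side that meets $B_d$ contains the left endpoint of $B_d$, so these sides pairwise intersect. The proof of Lemma~\ref{lem:class} then applies with $3^{d-1}$ parts.

Multiplying by the number of classes gives the result of this section.

\begin{theorem}\label{thm:upper}
In the basic and dynamic models, there is a deterministic online algorithm that uses at most $3^d(\log n+1)^d\cdot\omega(I)$ colors on every input $I$ with $n$ boxes in $\mathbb R^d$. In the sorted model, $3^{d-1}(\log n+1)^{d-1}\cdot\omega(I)$ colors suffice.
\end{theorem}

\section{The lower bound for inputs with departures}\label{sec:dynamic}

Fix $d\ge1$, and let $n$ be sufficiently large. We use grid cells with $D=d$. To match Theorem~\ref{thm:upper}, a constant fraction of the possible scales in each coordinate must be used. Thus, the shapes of nearby phases can differ only slightly, and by \eqref{c2}, many items must survive from a phase to the nearby ones. Only a few items may survive for long, so the shapes of distant phases must differ more. A binary hierarchy of blocks meets both requirements.

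\paragraph{The parameters.}
Let $r$ be the largest integer such that $24d^22^r\le\frac14\log n$. Set
\[
h=dr,\qquad G=2^{dr},\qquad b_\ell=2^\ell,\qquad q_\ell=16^\ell,\qquad m=24d\,2^r,\qquad W=\lceil\sqrt n\rceil .
\]
Then $M=dm\le\frac14\log n$, and
\[
\Big(\frac{\log n}{192d^2}\Big)^d< G\le \log^d n .
\]
Condition \eqref{c1} holds because $\sum_{\ell\ge1}8^{-\ell}=1/7$. Since $q_h=G^4$, the right-hand side of \eqref{c3} is polylogarithmic in $n$, so \eqref{c3} holds for large $n$.

\paragraph{The shapes.}
Write the index of a phase in binary, as $t=\sum_{\ell=1}^h t_\ell2^{\ell-1}$. We distribute the digits among the coordinates in cyclic order. For $1\le k\le r$, let $\gamma_k=12d(2^k-1)$, and for $1\le i\le d$, let
\[
a_i(t)=\sum_{k=1}^r\gamma_k\,t_{(k-1)d+i}.
\]
This is a valid shape, because $\sum_{k=1}^r\gamma_k\le 12d\cdot2^{r+1}=m$.

\begin{lemma}\label{lem:shapes}
These shapes satisfy \eqref{c2}.
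\end{lemma}
\begin{proof}
Let $s<t$ and $\ell=\ell(s,t)$. Then $\ell$ is the most significant position in which $s$ and $t$ differ, and we have $t_\ell=1$ and $s_\ell=0$. Write $\ell=(k-1)d+i$ with $1\le i\le d$. The terms of $a_i(t)$ and $a_i(s)$ with indexes above $k$ are equal. Therefore,
\[
a_i(t)-a_i(s)\ge\gamma_k-\sum_{j=1}^{k-1}\gamma_j
=12d\big((2^k-1)-(2^k-1-k)\big)=12dk\ge12\ell .
\]
By \eqref{eq:shape}, we get $\mu(s,t)\ge2^{12\ell}=q_\ell^3$.
\end{proof}

\paragraph{The input.}
Every item arrives as the grid box of its cell, and departs at the end of the last phase in which it is alive. Two boxes conflict exactly when their items do. The departures that precede an arrival depend only on the levels of earlier items. Thus, this is a realization. For large $n$, the number of boxes is at most
\[
G2^MW\le \log^d n\cdot n^{1/4}\lceil\sqrt n\rceil\le n .
\]

\paragraph{Deriving the bound.}
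Lemma~\ref{lem:main} applies for any additive term $\beta\le\sqrt n$, and shows that $R(n)\ge(G-2)/4$. Combining this with Theorem~\ref{thm:upper}, we obtain the following.

\begin{theorem}\label{thm:dynamic}
For every fixed $d\ge1$ and all sufficiently large $n$, the competitive ratio of every randomized online algorithm in the dynamic model is at least
\[
\frac14\Big(\frac{\log n}{192d^2}\Big)^d-\frac12 .
\]
Hence, the best competitive ratio in this model is $\Theta(\log^d n)$, both for deterministic and for randomized algorithms.
\end{theorem}

\section{A lower bound for inputs without departures}\label{sec:basic}

Fix $d\ge2$, and let $n$ be sufficiently large. We use grid cells in the first $D=d-1$ coordinates, and we simulate departures in the last coordinate. A generator hides a choice between two outcomes for each item, so we use only two levels, that is, $h=1$. An item of level $0$ is called \emph{short}, and it is alive only in its own phase. An item of level $1$ is called \emph{long}, and it remains alive to the end.

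\paragraph{The parameters and the shapes.}
Let
\[
r=\Big\lfloor\frac{\log n}{16D^2\log\log n}\Big\rfloor,\qquad G=b_1=r^D,\qquad q_1=4G,\qquad \gamma=\lceil3\log(4G)\rceil ,
\]
and set $m=\gamma r$ and $W=\lceil\sqrt n\rceil$. Condition \eqref{c1} holds with equality. Since $G\le\log^D n$, for large $n$ we have
\[
\gamma\le3D\log\log n+7\le4D\log\log n .
\]
This gives $M=D\gamma r\le\frac14\log n$. As in Section~\ref{sec:dynamic}, it follows that \eqref{c3} holds and that there are at most $n$ items.

Write $t$ with $D$ digits in base $r$, and let $a_i(t)$ be $\gamma$ times the $i$th digit. If $s<t$, then some digit of $t$ is larger than the corresponding digit of $s$. By \eqref{eq:shape}, we have $\mu(s,t)\ge2^\gamma\ge q_1^3$, which is \eqref{c2}.

\paragraph{The input.}
One generator is used for the whole input. It moves down after a long item, and up after a short item. Let $\sigma_t$ be the lower endpoint of its interval at the start of phase $t$. An item of phase $t$ with value $e$ is presented as the product of the grid box of its cell and the interval $[\sigma_t,e)$. This interval is non-empty, since $e>\sigma_t$.

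\begin{lemma}\label{lem:sorted}
This is a realization in the sorted model.
\end{lemma}
\begin{proof}
The box of an item depends only on the levels of earlier items. The input is sorted because $\sigma_0\le\sigma_1\le\cdots\le\sigma_{G-1}$.

Consider an item $x$ of phase $s$ with value $e$, and a later item $y$ of phase $t\ge s$. Their first $D$ sides all intersect if and only if their cells intersect. Since $\sigma_s\le\sigma_t$, their last sides intersect if and only if $\sigma_t<e$. This inequality holds if $t=s$. Now let $t>s$. If $x$ is long, then the generator moved down after $x$, and $\sigma_t<e$. If $x$ is short, then it moved up, and $\sigma_t\ge e$. Thus, the last sides intersect exactly when $x$ is alive in phase $t$.
\end{proof}

\paragraph{Deriving the bound.}
By Lemma~\ref{lem:main}, we have $R(n)\ge(r^{d-1}-2)/4$, again for any additive term $\beta\le\sqrt n$. Every input of the sorted model is also an input of the basic model, so we have proved the next theorem.

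\begin{theorem}\label{thm:basic}
For every fixed $d\ge2$, the competitive ratio of every randomized online algorithm, in the basic model and in the sorted model, is
\[
\Omega\left(\Big(\frac{\log n}{\log\log n}\Big)^{d-1}\right).
\]
In particular, by Theorem~\ref{thm:upper}, the best competitive ratio in the sorted model is $(\log n)^{d-1-o(1)}$.
\end{theorem}

\section{The case of unit cubes}\label{sec:cubes}

We now consider the basic model with all sides of length $1$. Here the competitive ratio does not depend on $n$, as First-Fit is $2^d$-competitive \cite{DKS}. We show that an exponential dependence on $d$ is necessary. Since different scales are no longer available, the sets $F_t$ are taken from an error-correcting code.

\paragraph{The parameters.}
Let $d\ge45$ and $g=\lfloor(d-20)/25\rfloor$. Set $L=12g+10$ and $M=2L$, so that $M+g\le d$. Let $h=1$, $G=b_1=2^g$, and $q_1=4G$. Then \eqref{c1} holds, and items are short or long as in Section~\ref{sec:basic}. Let $W$ be any integer that satisfies \eqref{c3} and is at least the additive constant $\beta$ of the algorithm.

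\begin{lemma}\label{lem:code}
There are sets $F_0,\ldots,F_{G-1}\subseteq\{1,\ldots,M\}$ that satisfy \eqref{c2}.
\end{lemma}
\begin{proof}
We use the Gilbert--Varshamov argument. By Hoeffding's inequality, the fraction of $\{0,1\}^L$ within Hamming distance $3g+5=L/2-3g$ of a given word is at most
\[
\exp\Big(-\frac{18g^2}{12g+10}\Big)\le e^{-9g/11}<2^{-g}.
\]
We can therefore greedily choose words $w_0,\ldots,w_{G-1}$ with pairwise distances of at least $3g+6$. Let $F_t=\{2j-w_t(j):1\le j\le L\}$. Then $|F_t\setminus F_s|$ is the distance between $w_s$ and $w_t$, and so $\mu(s,t)\ge2^{3g+6}=q_1^3$ for $s<t$.
\end{proof}

\paragraph{The coordinates that describe the cell.}
For $1\le i\le M$, the $i$th side of an item is $[0,1)$ if its cell fixes bit $i$ to $0$, it is $[1,2)$ if its cell fixes this bit to $1$, and it is $[\frac12,\frac32)$ if the bit is free. Two cells are disjoint exactly when they fix some bit to different values. Hence, the sides of two items intersect in all these coordinates if and only if their cells intersect.

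\paragraph{The coordinates that describe the lifetime.}
For $1\le j\le g$, coordinate $M+j$ has its own generator. Consider an item of phase $t$ that receives the value $e$ from this generator.
\begin{itemize}
\item If the $j$th binary digit of $t$ is $0$, the side is $[e-1,e)$. The generator moves down if the item is long, and up if it is short.
\item If this digit is $1$, the side is $[e,e+1)$. The generator moves up if the item is long, and down if it is short.
\end{itemize}
In any coordinate beyond $M+g$, all sides are $[0,1)$.

\begin{lemma}\label{lem:cubes}
This is a realization in the basic model.
\end{lemma}
\begin{proof}
The cube of an item depends only on the levels of earlier items. Consider an item $x$ and a later item $y$, whose values in coordinate $M+j$ are $e$ and $e'$, respectively.

If their phases have the same $j$th digit, the two sides intersect, since $|e-e'|<1$. If the digit is $0$ for $x$ and $1$ for $y$, the sides intersect if and only if $e'<e$, that is, if and only if $x$ is long. If the digit is $1$ for $x$ and $0$ for $y$, the sides intersect if and only if $e'>e$, which again means that $x$ is long.

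Distinct phases differ in at least one digit. Therefore, the sides of $x$ and $y$ intersect in all of the coordinates $M+1,\ldots,M+g$ exactly when the items belong to the same phase or $x$ is long. Together with the first $M$ coordinates, this shows that the cubes intersect exactly when the items conflict.
\end{proof}

Applying Lemma~\ref{lem:main} gives our last result.

\begin{theorem}\label{thm:cubes}
For $d\ge45$, the competitive ratio of every randomized online algorithm for coloring axis-parallel unit cubes in $\mathbb R^d$ is at least
\[
2^{\lfloor(d-20)/25\rfloor-2}-\frac12 .
\]
Hence, the best competitive ratio for unit cubes is $2^{\Theta(d)}$.
\end{theorem}

\end{document}
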